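\documentclass[aps,preprint,prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Non-universal hopping conduction in the pseudoground states of interacting electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that different pseudoground states of the same two-dimensional
sample may obey different laws of variable range hopping. Earlier simulations
found a 10--12\% dispersion of the conductivities of these states in a model
without external disorder. They found none in the lattice model, which was
attributed to the universality of the Coulomb gap. We consider the lattice
model in the limit of large size, with any amplitude of disorder not smaller
than the nearest neighbor interaction. For every $0<\alpha<1$ we construct a
state which is stable against all one-electron transitions and whose
Miller-Abrahams network has $\ln(1/\sigma)$ of the order of $T^{-\alpha}$ at
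low temperatures. Its energy per site can be made arbitrarily close to that
of the ground state. The Mott and Efros-Shklovskii laws both belong to this
family, and no exponent outside $[0,1]$ is possible. The states are obtained
by reversing rare bistable clusters. We do not claim that they are reached
in a typical quench.
\end{abstract}
\maketitle

\section{Introduction}

Localized electrons screen each other poorly, and the consequences have been
discussed since the works of Pollak\cite{pollak} and Srinivasan\cite{sri}.
Efros and Shklovskii (ES)\cite{ES} argued that stability against one-electron
hops produces a Coulomb gap in the density of states (DS). In two dimensions
the DS should be linear in energy, and the exponent in the hopping law
$\ln(1/\sigma)\sim T^{-\alpha}$ should be $1/2$ instead of Mott's $1/3$.

These ideas are usually tested on the lattice model
\begin{equation}
H=\sum_i\phi_in_i+\frac12\sum_{i\ne j}\frac{(n_i-1/2)(n_j-1/2)}{r_{ij}} .
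\end{equation}
Here $n_i=0,1$, and the energies $\phi_i$ are independent and uniform in
$[-A,A]$. We take an $L\times L$ square lattice of unit spacing with free
boundaries and put the Fermi level at its symmetric value, zero. For
convenience $L$ is a power of two. Define
\begin{equation}
\epsilon_i=\phi_i+\sum_{j\ne i}\frac{n_j-1/2}{r_{ij}},\qquad
\tau_i=1-2n_i,\qquad h_i=\tau_i\epsilon_i .
\end{equation}
We call $h_i$ the depth of the site. Following Baranovskii
{\it et al.}\cite{bar}, a configuration is a pseudoground state (PS) if
\begin{equation}
h_i\ge0\ \ \text{for all } i,\qquad
h_i+h_j-1/r_{ij}\ge0\ \ \text{whenever } n_i\ne n_j .
\label{ps}
\end{equation}
The conductivity of a PS is defined by the standard resistor
network\cite{MA,book},
\begin{equation}
G_{ij}=\frac1T\exp\left(-\frac{2r_{ij}}a-\frac{E_{ij}}T\right),\qquad
E_{ij}=\begin{cases}h_i+h_j-1/r_{ij},& n_i\ne n_j,\\
\max(h_i,h_j),& n_i=n_j,\end{cases}
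\label{net}
\end{equation}
where $a$ is the localization radius. Thus $\sigma$ is the minimum of
$\sum_{i<j}G_{ij}(\psi_i-\psi_j)^2$ over voltages $\psi$ equal to 0 on the
first column and to 1 on the last one.

Interest in the conductivities of individual PS's comes from the slow
relaxation observed in electron glasses\cite{zvi}. Tsigankov, Pazy,
Laikhtman, and Efros\cite{TPLE} attributed it to transitions between PS's
that conduct differently. Their kinetic Monte Carlo simulation at $L=70$ gave
a dispersion of 10--12\% in the random site model, but no dispersion in the
lattice model with $A=1$. They concluded that at strong disorder all PS's
have the same Coulomb gap and therefore the same conductivity. They also
suggested that a difference might appear below the temperatures they could
simulate.

In later theories the Coulomb gap depends on the history of the
sample\cite{LM}, or the conducting network is modulated by bistable
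chessboard clusters\cite{burin,kozub}. Other works treat relaxation within
one valley\cite{amir,BM}. For typical PS's the prefactor of the DS is thought
to depend on the state, while the exponent is thought to be
universal\cite{MW}. It is also known from simulations that low-energy sites
may be strongly correlated in space\cite{DLR,CS}. Rigorous hopping laws are
available for networks with independent site energies\cite{fag}. Metastable
states with an atypical gap have been proved to exist in mean-field spin
glasses\cite{gapped}. We know of no such result for the strongly disordered
Coulomb glass.

Here we determine how different the PS's of the lattice model can be. Below,
``with high probability'' means with probability tending to one as
$L\to\infty$.

\medskip
\noindent{\bf Theorem.} {\it Fix $A\ge1$, $a>0$, $0<\alpha<1$, and $\zeta>0$.
There are positive constants $c$, $C$, $T_1$ and a randomized rule,
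independent of temperature, which assigns to a sample a configuration with
the following properties. Each of them holds with high probability.

(i) The configuration is a PS with the same number of electrons as the ground
state. It differs from the ground state on at most $\zeta L^2$ sites, and its
energy is higher by at most $\zeta L^2$. Any hop from or to one of these
sites costs at least $0.05$.

(ii) For fixed $0<\epsilon<T_1$, the fraction of sites with
$|\epsilon_i|<\epsilon$ lies between $c\epsilon^{2\alpha/(1-\alpha)}$ and
$C\epsilon^{2\alpha/(1-\alpha)}$.

(iii) For fixed $0<T<T_1$,}
\begin{equation}
cT^{-\alpha}\le\ln(1/\sigma)\le CT^{-\alpha}.
\label{main}
\end{equation}

The range of exponents is the largest possible, apart from its end points.
Indeed, we show in the Appendix that $|\epsilon_i|\le2A+8$ in any PS, so the
nearest neighbor bonds alone give $\sigma\ge e^{-C/T}$. A linear trial
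voltage gives $\sigma\le C/T$.

In Sec.~\ref{s2} we find bistable clusters in the ground state and show that
they can create a prescribed local potential. In Sec.~\ref{s3} we use them
first to empty the Coulomb gap and then to fill it in a prescribed way. The
conductivity is calculated in Sec.~\ref{s4}. The Appendix contains the
electrostatic and percolation estimates.

\section{Bistable clusters in the ground state}
\label{s2}

We begin with a rough estimate. Suppose that reversal of a cluster creates a
potential decreasing as $r^{-p}$. It shifts a level by $\epsilon$ from a
distance $\epsilon^{-1/p}$. For large $p$ this is much less than the spacing
of the sites that such a shift could destabilize. One may therefore hope to
move these sites almost one at a time, without starting an avalanche.

For the exact construction we put
\begin{equation}
\beta=(1-\alpha)/\alpha,\qquad k=10^5\lceil\beta+1/\beta\rceil,\qquad p=12k^3 .
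\end{equation}
The further parameters are chosen in the order
\begin{equation}
P_0,\ P,\ R_*,\ 1/\eta,\ r_0,\ P_1,\ B_1,\ R_1,\ P_2,\ B_2,\ B_3,\ l_0 .
\end{equation}
Each is a power of two, sufficiently large in terms of $A$, $\alpha$, $\zeta$
and its predecessors. In particular $P_0,1/\eta>10^3$. The letters $C$ and
$c$ denote constants which may depend on the parameters already fixed, but
never on $L$ or $T$.

\subsection{Switches and the pattern of disorder}

In the infinite checkerboard $\tau_i^*=(-1)^{i_1+i_2}$ the depths would be
\begin{equation}
h_i^*=\tau_i^*\phi_i+M/2,
\end{equation}
where $M=1.6155\ldots$ is the Madelung constant. Since $A\ge1$, all values
$0\le h_i^*\le1.807$ are available.

A {\it plaquette} is a $2\times2$ square of sites, the smallest chessboard
cluster of Ref.~\onlinecite{burin}. Reversing its checkerboard occupation
conserves charge and changes the depth of each of its sites from $h$ to
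$2-1/\sqrt2-h$. At a distance $r$ from the square the potential changes by at
most $3/(2r^3)$, and on the eight adjacent sites by $0.24$. Thus the change
is less than $0.54$ on every outside site.

Starting from one plaquette, we double the set $p-3$ times. Each time we add
a copy shifted along the first axis by an odd distance, so large that all
plaquettes stay at least $P_0$ apart. We call the result a {\it switch}. An
odd shift reverses the charges, so each doubling acts as a finite difference,
as in the Prouhet-Thue-Morse sequence. Reversal of a switch located at $w$
therefore changes the energy at a distant point $y$ by
\begin{equation}
u_w(y)=\pm\Phi(y-w)+O(|y-w|^{-p-1}),\qquad
\Phi(y)={\rm const}\cdot\partial_1^{p-2}\partial_2|y|^{-1}.
\label{multi}
\end{equation}
The constant is nonzero, the expansion may be differentiated, and the sign is
set by the sublattice of $w$.

We now draw a fixed periodic pattern on the lattice. It consists of
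plaquettes and of single sites called {\it pins} and {\it probes}. All these
objects are at least $P_0$ apart, and the remaining sites form the
background. We also cut the lattice into {\it blocks} of side $B_1$ and
{\it superblocks} of side $B_2$.

The plaquettes form switches and repeat with period $P$. Each period contains
switches of four kinds: one of each sign in each of two families. The pins
are at least $P_1$ from each other and from the probes, and every square of
side $10P_1$ has pins on both sublattices. The probes are at least $P_2$
apart, and every square of side $10P_2$ has probes on both sublattices. All
probes lie in the odd columns of blocks.

The pattern prescribes that
\begin{equation}
h_i^*\in[\bar h,\bar h+\eta],\qquad
\bar h=\begin{cases}1.8&\text{in the background},\\
0.7&\text{on plaquettes},\\0.02&\text{on pins},\\
\eta&\text{on probes}.\end{cases}
\label{pattern}
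\end{equation}
A superblock, or a block in an even column, is {\it regular} if its disorder
obeys Eq.~(\ref{pattern}). This has a very small but positive probability,
independent of $L$.

The next definitions refer to the exact ground state, which is almost surely
unique. A site is {\it deep} if $h_i\ge1.7$. A switch is {\it ready} if its
sites have the checkerboard occupation and $|h_i-0.7|\le0.03$, and all other
sites closer than 2 to them are deep. Deep sites and the sites of ready
switches are {\it inert}. All other sites are {\it active}.

We shall reverse only ready switches. Whichever of them are reversed, all
plaquettes except the nearest one shift a given site by less than $0.001$ in
total. Hence deep sites keep $h_i\ge1.15$, and the sites of ready switches
keep $h_i\ge0.56$. As long as the active sites have nonnegative depths, it
follows that
\begin{equation}
E_{ij}\ge0.05\quad\text{if $i$ is inert}.
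\label{inert}
\end{equation}
So the stability conditions need to be checked for active sites only.

The Appendix proves two facts, both valid for arbitrary disorder outside the
square in question. We put $r_1=R_1^{4p}$.

(A) In a regular block, at least half of the switches of each kind are ready
and have no active site within the distance $r_0$.

(B) In a regular superblock, at least half of the probes of each sublattice
are {\it clean}. This means that within the distance $2r_1$ the ground state
is the checkerboard, Eq.~(\ref{pattern}) holds, and $|h_i-h_i^*|\le3\eta$.

\subsection{Potential created by a set of switches}
\label{steer}

There is a constant $K$, depending only on the shape of a switch, with the
following property. Take any site as the origin, and let $R<R'$ be powers of
two between $R_*$ and $L/4$. Consider the rings $r<|w|<2r$ with
$r=R,2R,\ldots,R'/2$. Suppose that every square of side $r/K$ lying in such a
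ring and in the sample contains available switches of both signs. Let $f$ be
a polynomial of degree at most $p$ with $|f(y)|\le R^{-p}$ for $|y|\le R$.
Then one can reverse at most $K$ available switches in each ring so that
their total potential $u$ satisfies
\begin{equation}
|u(y)-f(y)|\le K\left[R'^{-p}+R^{-p}(|y|/R)^p\right],\qquad |y|\le R/2 .
\label{st}
\end{equation}

To prove this, choose a quadrant in which the rings lie inside the sample.
Consider the Taylor polynomials of degree $p$ of $\Phi(y-v)$ at $y=0$, with
$v$ in this quadrant and $1<|v|<2$. They span all polynomials of degree at
most $p$. Otherwise $Q(\partial)\Phi$ would vanish on an open set for some
nonzero polynomial $Q$, and by analyticity it would vanish everywhere except
at the origin. Its Fourier transform, which is proportional to
$Q(i{\bf q})q_1^{p-2}q_2/|{\bf q}|$, would then be a polynomial. This is
impossible because $|{\bf q}|$ is not a rational function. We fix points
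$v_i$ which give a basis.

Put $\|f\|_r=r^p\max_{|y|\le r}|f(y)|$. For polynomials of our degree,
$\|f\|_{2r}\le C_1\|f\|_r$. Expand $r^pf(ry)$ in the basis and round the
coefficients to integers. The norm of the rounding error is at most some
$C_0$, whatever $f$ is. Let $K_1=C_1(C_0+1)$ and suppose that
$\|f\|_r\le K_1$. Then the integers are bounded. We realize each of them by
that many different switches of the proper sign near the point $rv_i$. By
Eq.~(\ref{multi}) this adds an error of norm less than 1, provided $K$ and
$R_*$ are large.

The polynomial that remains to be produced thus has
$\|\cdot\|_{2r}\le K_1$, and the step can be repeated in the next ring. After
the last ring it is at most $K_1R'^{-p}$ in magnitude. The Taylor remainders
of the switches, summed over the rings, give the second term of
Eq.~(\ref{st}).

\section{Pseudoground states with a prescribed Coulomb gap}
\label{s3}

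\subsection{Statistics of the soft sites}

Define the stability margin of a site in the ground state by
\begin{equation}
m_i=\min\Big[h_i,\ \min_{j:\,n_j\ne n_i}(h_i+h_j-1/r_{ij})\Big]\ge0 .
\end{equation}
We need an estimate of the Wegner type\cite{wegner}. Suppose that the
$\phi_i$ are independent and uniform in arbitrary intervals of length at
least $\eta$. Then for any set $S$ and any $0<\delta_i\le1$,
\begin{equation}
{\rm Prob}(m_i<\delta_i\ \text{for all } i\in S)
\le\prod_{i\in S}C\delta_i^{1/6}.
\label{weg}
\end{equation}

Indeed, divide $S$ into three parts. The part $S_0$ consists of the sites
with $\phi_i$ within $\sqrt{\delta_i}$ of an end of its interval. The other
empty sites form $S_+$, and the other occupied sites form $S_-$. For a fixed
division the probability is at most $\prod_{S_0}2\sqrt{\delta_i}/\eta$.
Now raise $\phi_i$ on $S_+$ by $\nu_i\delta_i$, with integers
$0\le\nu_i\le\delta_i^{-1/2}$. The ground state does not change, and $m_i$
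grows by exactly $\nu_i\delta_i$ for $i\in S_+$. Different sets of $\nu_i$
therefore give disjoint events of equal probability. Hence the probability is
also at most $\prod_{S_+}\sqrt{\delta_i}$, and similarly for $S_-$. The
geometric mean of the three bounds, summed over the divisions, gives
Eq.~(\ref{weg}).

We say that a switch at $w$ is {\it safe} for a site $j$ if
\begin{equation}
|j-w|\ge r_0,\qquad m_j\ge|j-w|^{-p/2}.
\label{safe}
\end{equation}
Then $|u_w(j)|\le Cm_j|j-w|^{-p/2}$. Since $r_0$ is large, all safe switches
together shift the site by at most $m_j/8$. We also note that all switches
beyond a distance $D\ge r_0$ shift it by at most $CD^{2-p}\le\eta$.

As in the multiscale method of Fr\"ohlich and Spencer\cite{FS}, we work in
stages $s=1,2,\ldots$, with $R_{s+1}=R_s^2$, as long as $R_s^{12}\le L$. We
take $R_1$ to be a power of $2^{12k^2}$. Stage $s$ uses the blocks whose
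column number is an odd multiple of $2^s$, so different stages never share a
switch. At stage $s$ we use the following terms.
\begin{itemize}
\item An active site is {\it soft} if $m_j<\delta_s\equiv R_s^{-p/8}$.
\item A ready switch in a block of this stage is {\it usable} if it is safe
for all active sites within $R_s^{1/4}$. It is then safe for every active
site that is not soft.
\item A site is {\it bad} if the disk of radius $R_s^{11}$ around it contains
more than $k$ soft sites, or contains a square of the sample, of side
$R_s^{1/2}$, which lacks a usable switch of one of the four kinds.
\end{itemize}
For $N$ given sites at mutual distances exceeding $3R_s^{11}$ we claim that
\begin{equation}
{\rm Prob}(\text{all are bad at stage } s)\le b_s^{-10N},\qquad
b_s\equiv R_s^{pk/2000}.
\label{bad}
\end{equation}
The same bound holds under the condition that any given superblocks are
regular.

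To see this, cut each square of side $R_s^{1/2}$ into $R_s^{1/3}$ subsquares
of side $R_s^{1/3}$. A site can be bad for three reasons. The first is an
excess of soft sites. By Eq.~(\ref{weg}) it costs a factor
$(CR_s^{22}\delta_s^{1/6})^k$ per bad site. The second is that the central
half of some subsquare has no regular block of this stage. By independence it
costs $CR_s^{22}\exp(-c2^{-s}R_s^{2/3})$.

The third reason is that these blocks are present, but some square has no
usable switch of some kind. We condition on whether each $\phi_i$ lies below,
inside, or above its prescribed interval. This fixes the regular blocks and
leaves Eq.~(\ref{weg}) applicable. In each subsquare take one central regular
block, and pick at random one of its switches of the missing kind. By (A),
with probability at least $1/2$ this switch fails only because
$m_j<|j-w|^{-p/2}$ for some $j$ with $r_0\le|j-w|\le R_s^{1/4}$. These sites
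$j$ are different for different subsquares. By Eq.~(\ref{weg}) each subsquare
costs a factor $2C\sum_{|j|\ge r_0}|j|^{-p/12}\le1/2$. So the third reason
costs $CR_s^{22}2^{-R_s^{1/3}}$ per bad site.

All three factors are less than $R_s^{-pk/50}$. At least $N/3$ of the sites
are bad for the same reason, which gives Eq.~(\ref{bad}). In particular, with
high probability there are no bad sites at the stages with $b_s>\sqrt L$,
including the last stage. We assume this from now on.

\subsection{Removal of the sites from the gap}

Let $u_j$ be the total potential of the switches reversed in this subsection,
and put
\begin{equation}
x_j=m_j/2+\tau_ju_j .
\end{equation}
The new depth of an active site is at least $x_j$, and a hop between two
active sites costs at least $x_i+x_j$. Our aim is to make all $x_j$ positive
and almost all of them not too small.

Introduce the function
\begin{equation}
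\Lambda(j)=\max\Big[0,\ \max_s\ \max_{y\ \text{bad at stage } s}
\big(R_s^{12}-|j-y|\big)\Big],
\end{equation}
which obeys $|\Lambda(i)-\Lambda(j)|\le r_{ij}$. At stage $s$ we link soft
sites whose distance is at most $R_s^{10}$ and call the connected components
groups. A group is treated if $\Lambda<R_s^{12}/2$ at one of its sites. This
site is not bad. Therefore the group has at most $k$ sites and is surrounded
by usable switches.

To treat a group, put $g=R_s^{1/(3k^2)}$ and consider the radii
$R=R_sg^{3\nu}$, $\nu=0,\ldots,k^2$. They lie between $R_s$ and $R_s^2$, and
the intervals $[R/g,4Rg]$ do not overlap. So one of these intervals contains
no distance between two sites of the group. With this $R$ the group splits
into parts of diameter less than $R/g$, separated by more than $4Rg$. For
each part we take the origin at one of its sites and define
\begin{equation}
f(y)=\lambda\sum_j\tau_j\prod_{i\ne j}\frac{(y-i)\cdot(j-i)}{r_{ij}^2},
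\qquad\lambda=R^{-p-k},
\end{equation}
where $i$ and $j$ run over the part. Then $f(j)=\tau_j\lambda$, and
$|f|\le\lambda k(2R)^{k-1}\le R^{-p}$ for $|y|\le R$. We produce this $f$ as
in Sec.~\ref{steer}, with $R'=Rg$ and with usable switches of the first
family.

On the sites of the part, the error in Eq.~(\ref{st}) and the potential of
the switches of the other parts add up to at most $C(Rg)^{-p}\ln R$. This is
less than $\lambda/2$, because $g^p=R_s^{4k}\ge R^{2k}$. Thus the treatment
deepens every site of the group by at least $\lambda/2\ge2R_s^{-3p}$. The
switches of the other groups of this stage are farther than $R_s^{10}/2$, and
they contribute less than $R_s^{-3p}$.

We now add up all stages. For an active site $j$, let $t=t(j)$ be the first
stage with $\Lambda(j)<R_t^{12}/2$. There are three kinds of contributions to
$\tau_ju_j$.

(a) At the stages where $j$ is not soft, all reversed switches are safe for
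it. Together they give at least $-m_j/8$.

(b) At a stage $s\ge t$ where $j$ is soft, its group is treated. Such a stage
gives at least $R_s^{-3p}$.

(c) It remains to consider the stages $s<t$ where $j$ is soft. At $s=t-1$ its
own group gives a nonnegative contribution, and the other switches are
farther than $R_{t-1}^{10}/2$. At $s\le t-2$ a treated group has a site with
$\Lambda<R_{t-2}^{12}/2$, whereas $\Lambda(j)\ge R_{t-1}^{12}/2$. So its
switches are also farther than $R_{t-1}^{10}/2=R_t^5/2$. Together these
stages give at least $-R_t^{-4p}$.

Either $m_j\ge\delta_t$, or case (b) occurs at $s=t$. In both cases
\begin{equation}
x_j\ge\frac{m_j}4+\frac12R_{t(j)}^{-3p}.
\label{gap}
\end{equation}
If $t(j)\ge2$, the definition of $\Lambda$ shows that
\begin{equation}
j\ \text{is within $R_s^{12}$ of a site that is bad at some stage}\
s\ge t(j)-1 .
\label{near}
\end{equation}
We have obtained a PS in which low energies occur only near the very rare bad
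sites.

\subsection{Filling of the gap}
\label{fill}

We call a clean probe $z$ {\it open} if, for every $s$, no site within
$R_s^{8p}$ of it is bad at stage $s$. For an open probe,
\begin{equation}
x_j\ge4/r_{jz}\quad\text{for all active } j\ne z .
\label{room}
\end{equation}
Indeed, the active sites $j\ne z$ within $r_1$ are pins. Their depths exceed
$0.017$ and all sites closer than $P_0$ to them are deep, so $m_j\ge0.01$.
Since $r_{jz}\ge P_1$, Eq.~(\ref{room}) holds for them. For more distant
sites we have $r_{jz}\ge R_{t(j)}^{4p}/2$. This follows from the definition
of $r_1$ if $t(j)=1$, and from Eq.~(\ref{near}) otherwise. Then
Eq.~(\ref{gap}) gives Eq.~(\ref{room}).

An open probe can be tuned by switches of the second family. We regard such a
switch as available if it is ready and
\begin{equation}
|j-w|\ge r_0,\qquad 4x_j\ge|j-w|^{-p/2}\qquad
\text{for all active } j\ne z .
\label{safe2}
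\end{equation}
Let us check that there are enough of them for Sec.~\ref{steer}.

For rings with $R_*\le r<R_1$ we take the switches farther than $r_0$ from
all pins. Every square of side $r/K$ contains such switches of both signs.
If $r\le P_1/4$, this is because $R_*\ge2KP$ and no pin is near the ring. If
$r>P_1/4$, the square is much larger than $r_0$. Equation~(\ref{safe2})
follows from $m_j\ge0.01$ within $r_1$, and from Eq.~(\ref{room}) outside.

For $R_s\le r<R_{s+1}$ we take the switches usable at stage $s$, which are
present because $z$ is not bad. For $|j-w|\le R_s^{1/4}$,
Eq.~(\ref{safe2}) follows from Eqs.~(\ref{safe}) and (\ref{gap}). For other
$j$ it follows from Eq.~(\ref{room}), since $r_{jz}\le|j-w|+2|j-w|^8$.

Next we select the probes to be tuned. Put $\beta'=\beta$ if $\beta<1$ and
$\beta'=1/2$ otherwise, and fix $\gamma$ with $\max(\beta',1/2)<\gamma<1$.
Each selected probe has an integer rank $l\ge l_0$, with $2^l\le\ln L$. Even
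ranks use empty probes and the energy $e_l=2^{-\beta l}$. Odd ranks use
occupied probes and $e_l=2^{-\beta'l}$.

Let $\rho$ be the probability that a superblock is regular. Cut the lattice
into {\it cells} of side $B_3$, and call a cell {\it rich} if at least a
fraction $\rho/2$ of its superblocks are regular. For each rank, cut the
sample into {\it tiles} of side $2^l$. In the central square of side
$2^{l-1}$ of each tile pick a cell, and in this cell pick a clean probe with
the required occupation. All picks are uniform and use independent random
numbers. The tile is {\it lost} in any of three cases:
\begin{enumerate}
\item its cell is not rich;
\item its cell is rich, but its probe is not open;
\item a picked cell of some rank $l'>l$ lies within $2^{\gamma l'}$ of its
cell.
\end{enumerate}
The probes of the other tiles are selected. Two selected probes of ranks $l$
and $l'$ are at least $2^{\gamma\max(l,l')}$ apart.

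The present depth $h_z$ of a selected probe is at most
$6\eta\ll R_*^{-p}$. We apply Sec.~\ref{steer} to the constant
$f=\tau_z(3e_l/2-h_z)$, with $R=R_*$ and $2^{l/4}\le R'<2^{1+l/4}$. The error
at $z$ is at most $K2^{-pl/4}$. Different probes use different switches, and
the switches of the other probes are farther than $2^{l/2}$ from $z$. They
contribute at most $C2^{-(p-2)l/2}$. Since $p>8\beta$, the final depth obeys
\begin{equation}
e_l\le h_z\le2e_l .
\label{tuned}
\end{equation}
By Eq.~(\ref{safe2}), all these reversals together shift any other active
site by at most $x_j/2$.

This completes the construction, and we check its stability. A hop between
two unselected active sites costs at least $(x_i+x_j)/2$. By
Eq.~(\ref{room}), a hop between such a site $j$ and a selected probe $z$
costs at least $h_z+x_j/4$. If two selected probes have different
occupations, one of them has an odd rank $l$. Their interaction is then at
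most $2^{-\gamma l}\le e_l/2$. Put $\chi_i=0.05$ for inert sites,
$\chi_i=e_l/2$ for selected probes, and $\chi_i=x_i/4$ for the rest. Together
with Eq.~(\ref{inert}) we obtain
\begin{equation}
h_i\ge\chi_i>0,\qquad E_{ij}\ge\min(\chi_i,\chi_j).
\label{final}
\end{equation}
Thus the configuration is a PS.

The set $X$ of reversed sites consists of plaquettes, so
$|X|\le CL^2/P_0^2$. The excess energy equals
$\frac12\sum_{i\in X}(h_i^{\rm old}-h_i^{\rm new})\le|X|$. For large $P_0$
this proves (i).

\section{Conductivity of the constructed pseudoground states}
\label{s4}

With the scales chosen above, the sites with energies of the order of
$2^{-\beta l}$ are spaced by $2^l$. Mott's optimization then suggests
$\ln(1/\sigma)\sim T^{-1/(1+\beta)}=T^{-\alpha}$. To prove it we must show
that the exceptional regions neither shunt nor block the current.

By a path we mean a sequence of sites joined by nearest neighbor or diagonal
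steps. The following fact is proved in the Appendix.

(C) Suppose that there are at most $\ln L$ types of random obstacles. The
obstacles of one type are squares of a grid with spacing $b\le\sqrt L$, and
any $N$ given squares are all obstacles with probability at most $q^N$. Both
$b$ and $q$ may depend on the type. If the sum of $\sqrt q$ over the types is
below a small absolute constant, then with high probability every path
joining opposite sides of the sample has at least $L/2$ sites outside the
obstacles.

A random set $Z$ {\it generates} obstacles as follows: we take every grid
square that meets $Z$, together with its eight neighbors. Suppose that $N$
squares of side $3b$, separated by at least $b$, all meet $Z$ with
probability at most $q_0^N$. Dividing the grid into 16 sublattices shows that
one may take $q=q_0^{1/16}$. By Eq.~(\ref{bad}) and the independence of the
picks, we get
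\begin{align}
q&=2b_s^{-1/2}&&\text{for the bad sites of stage $s$, with } b=b_s,
\label{q1}\\
q&=(Cb^24^{-l})^{1/16}&&\text{for the picked cells of rank $l$, with }
b\ge2B_3.
\label{q2}
\end{align}

\subsection{Upper bound for the conductivity}

Put $\xi=c_1T^{-\alpha}$ with a small constant $c_1$, and put
$\epsilon=\xi T$. Then $\xi=c_1^{1+1/\beta}\epsilon^{-1/\beta}$. Call a bond
easy if $2r_{ij}/a+E_{ij}/T<\xi$. An easy bond is shorter than $a\xi/2$, and
by Eq.~(\ref{final}) one of its ends has $\chi<\epsilon$.

At low $T$ there are two possibilities for this end. It may be a selected
probe with $2^l>(2\epsilon)^{-1/\beta}$. Otherwise, by Eqs.~(\ref{gap}) and
(\ref{near}), it lies within $R_s^{12}$ of a bad site of a stage with
\begin{equation}
R_s^{-6p}<8\epsilon .
\label{high}
\end{equation}
For such stages $b_s>R_s^{12}+a\xi$.

We take the obstacles generated by the bad sites, and those generated by the
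picked cells of the above ranks with $a\xi\le b<2a\xi$. By Eqs.~(\ref{q1})
and (\ref{q2}), statement (C) applies if $c_1$ is small. Both ends of an easy
bond lie in one $3\times3$ array of obstacles.

Let $d_i$ be the least number of sites outside the obstacles on a path from
the first column to $i$, not counting the starting site. By (C),
$\psi_i=\min(1,4d_i/L)$ is an admissible trial voltage. It does not change
along easy bonds, and $|\psi_i-\psi_j|\le4r_{ij}/L$ for all bonds. A bond
which is not easy has $G_{ij}\le T^{-1}e^{-\xi/2-r_{ij}/a}$. Therefore
\begin{equation}
\sigma\le CT^{-1}e^{-\xi/2},
\end{equation}
which gives the first inequality in Eq.~(\ref{main}).

\subsection{Lower bound for the conductivity}

Fix a rank $l$ and condition on the picked cells of this rank. We cover the
lost tiles by obstacles, following the three cases of Sec.~\ref{fill}.

In case 1 the tiles themselves are the obstacles. They are independent, and
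their probability is small for large $B_3$.

In case 2 we treat each stage separately. If $b_s\ge2^l$, the lost tiles lie
in the obstacles of Eq.~(\ref{q1}). If $b_s<2^l$, we use the tiles
themselves, and we have to take into account that the picked probe depends on
the disorder. Let $N_p$ be the number of probe positions of one sublattice in
a cell. By (B), a given position in a rich cell is picked with probability at
most $4/(\rho N_p)$. It can be picked only if its superblock is regular,
which has probability $\rho$. We sum over the positions and use the
conditional form of Eq.~(\ref{bad}). Then $N$ given tiles are lost at stage
$s$ with probability at most $(CR_s^{16p}b_s^{-10})^N$. So the value of $q$
in Eq.~(\ref{q1}) is valid here as well.

In case 3 we treat each $l'$ separately. If $2^{\gamma l'}\ge2^l$, we use
Eq.~(\ref{q2}) for rank $l'$, with $2^{\gamma l'}\le b<2^{1+\gamma l'}$.
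Otherwise we use the tiles themselves. A tile is then lost only if a picked
cell of rank $l'$ falls into a given region of area $C4^{\gamma l'}$. Both
situations give $q=(C4^{(\gamma-1)l'})^{1/16}$.

Since $R_1$, $B_3$, and $l_0$ are large, (C) applies uniformly in $l$.
Consider a chain of tiles that joins the top to the bottom, with diagonal
steps allowed. It carries a path with at most $2^l$ sites in each tile, so it
contains at least $J=L/2^{l+1}$ tiles that are not lost. By planar duality
and Menger's theorem, there are $J$ disjoint chains of surviving tiles,
adjacent along their sides, from left to right.

Choose an even $l$ with $T^{-\alpha}\le2^l<4T^{-\alpha}$. By
Eq.~(\ref{tuned}), the resistance between the probes of adjacent surviving
tiles is at most
\begin{equation}
{\cal R}=T\exp\left(\frac{6\cdot2^l}a+\frac{2^{1-\beta l}}T\right)
\le\exp(CT^{-\alpha}).
\end{equation}
The chains contain at most $(L/2^l)^2=4J^2$ such bonds in total. Each chain
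is joined to the electrodes by two bonds whose resistances are bounded
independently of $L$. We remove all other bonds. By the Cauchy-Schwarz
inequality, $\sigma$ is at least $J^2$ divided by the sum of the resistances
of the chains. Thus $\sigma\ge1/(5{\cal R})$ for large $L$, and (iii) is
proved.

\subsection{Density of states and chemical potential}

For every fixed rank, the $J$ chains contain at least $L^24^{-l}/2$ selected
probes. With Eq.~(\ref{tuned}) this gives the lower bound
$c\epsilon^{2/\beta}$ in (ii).

The selected probes with $h_z<\epsilon$ make up a fraction at most
$C\epsilon^{2/\beta}$ of all sites. Any other site with $h_i<\epsilon$ lies
in an obstacle of Eq.~(\ref{q1}) whose stage obeys Eq.~(\ref{high}). Among
$N_0$ squares, at least $N$ are obstacles with probability at most
$\binom{N_0}Nq^N$. Taking $N=\lceil6qN_0+\ln L\rceil$, we see that with high
probability these obstacles cover a fraction at most
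$C\sum_sb_s^{-1/2}+o(1)\le C\epsilon^{4/\beta}$. This proves (ii).

For $\alpha>1/2$ the numbers of empty and occupied low-energy sites are of
the same order. For $\alpha<1/2$ the integrated DS exceeds the ES value
$\epsilon^2$. This is compatible with Eq.~(\ref{ps}) because most low-energy
sites are then empty, and Eq.~(\ref{ps}) does not restrict pairs with equal
occupation.

One may prefer to fix the chemical potential $\mu$ by neutrality, equating
the numbers of thermal electrons and holes given by the Fermi function. This
does not change the result. Both the empty and the occupied sites with
$h_i<T$ make up a fraction at least $T^C$, so neutrality requires
$e^{-|\mu|/T}\ge cT^C$. Hence $|\mu|\le CT\ln(1/T)$. Measuring the energies
from $\mu$ changes each $G_{ij}$, and thus $\sigma$, by at most a power of
$T$.

\section{Conclusions}

One-electron stability does not determine the Coulomb gap or the hopping law,
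however strong the disorder is and however close the energy per site is to
its minimum. For every $A\ge1$, including the value $A=1$ simulated in
Ref.~\onlinecite{TPLE}, a large sample has PS's with any exponent
$0<\alpha<1$. For two such states with $\alpha_1<\alpha_2$, the ratio of the
conductivities exceeds $\exp(cT^{-\alpha_2})$ at low temperatures. Within the
resistor network, this proves the low-temperature dispersion in the lattice
model anticipated in Ref.~\onlinecite{TPLE}. The dispersion survives the
limit $L\to\infty$ and is unbounded as $T\to0$.

The states also show the separation of rates on which that work is based. In
the constructed configuration, a hop which begins to undo a reversed
plaquette has an activation factor at most $e^{-0.05/T}$. This is much less
than the factor $\exp(-CT^{-\alpha})$ of the bonds that carry the current.

The result has several limitations. The conductivity is that of the network
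(\ref{net}), which neglects thermal fluctuations of the site energies, and we
have not derived a relaxation law for the many-electron kinetics. The
clusters are extremely rare, so our $T_1$ is far below any experimental
temperature. Finally, the states are specially prepared, so the theorem does
not contradict the simulations. It shows that any universality of the states
reached by relaxation has to come from the way the dynamics selects them.

\section{Appendix. Electrostatic and percolation estimates}

\subsection{Bound for the potential}

Consider any PS. Following Onsager\cite{ons}, spread each charge $n_j-1/2$
over a sphere of radius $1/4$ in three-dimensional space, and let $U$ be the
resulting potential. It vanishes at infinity and is subharmonic away from the
spheres of occupied sites. So a positive maximum $U_m$ is reached on the
sphere of an occupied site $i$.

Let $U_i$ be the potential of all other spheres. The function $U_m-U_i$ is
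nonnegative and harmonic in the ball of radius $3/4$ around $i$, and it
equals 2 at a point at distance $1/4$ from the center. Harnack's inequality
gives $U_m-U_i(i)\le16/3$. On the other hand,
$U_i(i)=\epsilon_i-\phi_i\le A$. The minimum is treated in the same way, so
\begin{equation}
|U|\le A+6,\qquad|\epsilon_i|\le2A+8 .
\label{ub}
\end{equation}

\subsection{Energy of the defects}

Let $X$ be a finite set on which Eq.~(\ref{pattern}) holds. Define
\begin{equation}
{\cal E}_\kappa(X)=\sum_{i\in X}h_i^*
+\sum_{\{i,j\}\subset X}\tau_i^*\tau_j^*v_\kappa(r_{ij}),\qquad
v_\kappa(r)=\frac2{\sqrt\pi}\int_\kappa^\infty e^{-t^2r^2}dt .
\end{equation}
Since $v_0(r)=1/r$, the quantity ${\cal E}_0(X)$ is the cost of reversing $X$
in the checkerboard. We show that
\begin{equation}
{\cal E}_0(X)\ge\eta|X|/2 .
\label{coer}
\end{equation}

Gaussians are positive definite, so
${\cal E}_{\kappa'}\ge{\cal E}_\kappa-\kappa|X|$ for $\kappa'\le\kappa$. The
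lattice Fourier transform of $e^{-t^2r^2}$ is
$\vartheta_t(q_1)\vartheta_t(q_2)$, where
$\vartheta_t(x)=\sum_ne^{-t^2n^2}\cos nx$. By Jacobi's product formula,
$\vartheta_t(x)\ge\vartheta_t(\pi)$ and $0<\vartheta_t(\pi)<1$. Since
$M=(2/\sqrt\pi)\int_0^\infty[1-\vartheta_t(\pi)^2]dt$, we obtain
\begin{equation}
{\cal E}_\kappa(X)\ge\sum_{i\in X}(h_i^*-M/2).
\label{mad}
\end{equation}

First take $\kappa=P_0^{-1/2}$. The interactions at distances above $P_0/3$
then sum to $o(1)$ per site as $P_0\to\infty$. Call the part of $X$ in a
plaquette, pin, or probe isolated if no background site of $X$ lies within
$P_0/3$ of it. Up to this error, the isolated parts decouple.

An isolated pin has energy at least $0.02$, and an isolated probe has
positive energy. One, two, three, or four sites of a plaquette have
${\cal E}_0$ at least $0.7$, $0.4$, $0.8$, or $0.21$ respectively, and their
${\cal E}_\kappa$ differs from this by $O(\kappa)$.

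To the rest of $X$ we apply Eq.~(\ref{mad}). Each background site gives at
least $0.99$. Each object gives at least $-0.81$, has at most four sites, and
has a background site of its own. So the rest has energy at least $0.036$ per
site. If $X'$ denotes $X$ without the probes, then for large $P_0$
\begin{equation}
{\cal E}_{\kappa'}(X)\ge0.02|X'|-0.005|X|,\qquad 0\le\kappa'\le P_0^{-1/2}.
\label{step}
\end{equation}
This proves Eq.~(\ref{coer}) for a regular block, which has no probes.

For a superblock take $\kappa'=P_2^{-1/2}$, and separate the probes with no
other site of $X$ within $P_2/3$. Each has energy at least $\eta$, and they
decouple up to $o(1)$ per site as $P_2\to\infty$. In the remaining set every
probe has a companion of its own which is not a probe. By Eq.~(\ref{step})
this set has energy at least $0.005$ per site. Equation~(\ref{coer}) follows.

\subsection{Ground state in a regular square}

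Consider a regular block or superblock of side $B$. Let $X$ be the set of its
defects, that is, the sites where the ground state differs from the
checkerboard. Let $\Psi=U-U^*$, where $U^*$ is the potential of the smeared
infinite checkerboard, summed by plaquettes. By Eq.~(\ref{ub}) $\Psi$ is
bounded, and it is harmonic away from the spheres. Hence
$|\nabla\Psi|\le C/(1+|y_3|)$ at heights $|y_3|\ge1$, and also on the
vertical planes midway between the rows or columns of the lattice.

The sources of $\Psi$ in our square are the charges $\tau_i^*$, $i\in X$. By
Gauss's law their total in any subsquare of side $b\ge2$ is $O(b\ln b)$.
Enclose the square in a box of height $2B$, and let $\Psi_{\rm out}$ be the
part of $\Psi$ due to the outside charges. Inside the box Green's formula
gives
\begin{equation}
\Psi_{\rm out}({\bf r})=\frac1{4\pi}\oint\left(
\frac{\partial_n\Psi}{|{\bf r}-{\bf y}|}
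-\Psi\,\partial_n\frac1{|{\bf r}-{\bf y}|}\right)dS_y=O(\ln^2B).
\end{equation}
So $|\nabla\Psi_{\rm out}|\le CB^{-3/4}\ln^2B$ at distances above $B^{3/4}$
from the boundary.

Restoring the checkerboard in the square cannot lower the energy of the
ground state. Therefore
\begin{equation}
{\cal E}_0(X)\le-\sum_{i\in X}\tau_i^*\Psi_{\rm out}(i)\le CB^{7/4}\ln^2B .
\end{equation}
For the last inequality we estimate the boundary strip of width $B^{3/4}$
term by term. We cut the interior into subsquares of side about $\sqrt B$,
and in each we use the bounds for the total charge and for the gradient.
Together with Eq.~(\ref{coer}) this gives $|X|=o(B^2)$. For any fixed $D$,
all but a vanishing fraction of the sites are thus farther than $D$ from the
defects and from the edge.

Around such a site $\Psi$ is harmonic in a ball of radius $D-1$. So it varies
by at most $Cr/D$ within a distance $r<D/2$, and there
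$h_i=h_i^*+\tau_i^*\Psi(i)$. The depths of the pins on both sublattices are
nonnegative. For large $D$ this forces $|\Psi|\le0.025$ within any prescribed
distance. All switches there are ready and all background sites are deep. In
a block only the pins remain active, and most switches are farther than $r_0$
from them because $P_1\gg r_0$. This proves (A). In a superblock the same
argument, applied to the probes, gives $|\Psi|\le3\eta$ and proves (B).

\subsection{Paths among the obstacles}

We use the coarse graining familiar from the theory of greedy lattice
animals\cite{cox}. Among the crossing paths with the fewest sites outside the
obstacles, take a shortest one. Let $S$ be its number of sites, so that
$L\le S\le L^2$. It has at most $b$ sites in an obstacle of side $b$, since
otherwise it could be shortened inside that obstacle.

For a given type, group the grid squares into boxes of side
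$b\lceil q^{-1/2}\rceil$. A path of $S$ sites meets a connected set of at
most $F=C(1+S\sqrt q/b)$ boxes, and there are at most $L^2C^F$ such sets.
Each set has at most $4F/q$ squares. So it contains $N$ or more obstacles
with probability at most $(4eF/N)^N$.

Take $N=C'(F+\ln L)$ with a large constant $C'$. The sum of these
probabilities over all sets, lengths, and types then tends to zero. Hence,
with high probability, the number of sites of our path inside the obstacles
is at most
\begin{equation}
\sum_{\rm types}bN\le CS\sum_{\rm types}\sqrt q+C\sqrt L\ln^2L\le S/2 .
\end{equation}
At least $S/2\ge L/2$ sites lie outside the obstacles, which proves (C).

\end{document}
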